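\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\RR}{\mathbb{R}}

\title{A short proof of null controllability for the heat equation with an
inverse-square potential singular on the whole boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta$ be the distance to the boundary of a bounded $C^2$ domain. Biccari and
Zuazua proved that, for $\mu\le 1/4$, the heat equation with potential $\mu/\delta^2$
is null controllable in any time and from any open subset. We give a short proof of
this theorem, the critical value included. It needs no Carleman estimate for the
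singular operator: we cut off a boundary layer and apply the classical estimate for
$\partial_t-\Delta$ once, on a suitably chosen time interval. The argument also bounds
the cost of the control in small time by $\exp(C/T^p)$, for every $p>2$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}\label{sec:intro}

Let $\Omega\subset\RR^N$, $N\ge1$, be a bounded domain (a connected open set) with
boundary $\Gamma$ of class $C^2$, and write $\delta(x):=\operatorname{dist}(x,\Gamma)$.
Given $T>0$, $\mu\in\RR$ and an open set $\omega\subset\Omega$, we study the problem
\begin{equation}\label{eq:heat}
\begin{cases}
u_t-\Delta u-\dfrac{\mu}{\delta^2}\,u=f\,\mathbf 1_\omega, & (x,t)\in\Omega\times(0,T),\\
u=0, & (x,t)\in\Gamma\times(0,T),\\
u(x,0)=u_0(x), & x\in\Omega,
\end{cases}
\end{equation}
whose solutions are defined in Section~\ref{sec:hardy}. Our purpose is to give a short
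proof of the following theorem. Its first assertion is the main result of Biccari and
Zuazua \cite[Theorem 1.1]{BZ}.

\begin{theorem}\label{thm:main}
Assume that $\mu\le1/4$ and that $\omega\subset\Omega$ is open and non-empty. For every
$T>0$ and every $u_0\in L^2(\Omega)$ there is $f\in L^2(\omega\times(0,T))$ for which
the solution of \eqref{eq:heat} satisfies $u(\cdot,T)=0$. Moreover, for each $p>2$ the
control can be chosen so that
\[
\|f\|_{L^2(\omega\times(0,T))}\le e^{C(T+T^{-p})}\,\|u_0\|_{L^2(\Omega)},
\qquad C=C(\Omega,\omega,\mu,p).
\]
\end{theorem}

The number $1/4$ is the critical constant in the Hardy inequality of Brezis and Marcus
\cite{BM}. The obstruction to control for $\mu>1/4$ is a separate result
\cite[Theorem 5.1]{BZ}, which we do not revisit.

By duality, Theorem~\ref{thm:main} reduces to an estimate for the adjoint problem
\begin{equation}\label{eq:adj}
\begin{cases}
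v_t+\Delta v+\dfrac{\mu}{\delta^2}\,v=0, & (x,t)\in\Omega\times(0,T),\\
v=0, & (x,t)\in\Gamma\times(0,T),\\
v(x,T)=v_T(x), & x\in\Omega,
\end{cases}
\end{equation}
namely the observability inequality
\begin{equation}\label{eq:obs}
\int_\Omega v(x,0)^2\,dx\le e^{C(T+T^{-p})}\int_0^T\!\!\int_\omega v^2\,dx\,dt
\qquad\text{for all }v_T\in L^2(\Omega).
\end{equation}

The theory of heat equations with inverse-square potentials began with the potential
$\mu/|x|^2$. Baras and Goldstein \cite{BG} identified the Hardy constant as the
threshold for existence, and V\'azquez and Zuazua \cite{VaZ} developed the functional
setting. Vancostenoble and Zuazua \cite{VZ} obtained null controllability when the
control region surrounds the pole, using a fixed cut-off to separate the pole from the
rest of the domain. Ervedoza \cite{Erv} removed this geometric condition, and Cazacu
\cite{Caz} treated a pole lying on $\Gamma$. Both do so by proving a Carleman estimate
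for the singular operator, with a weight adapted to the singularity.

The proof in \cite{BZ}, the only one of Theorem~\ref{thm:main} that we know of,
continues this line. It uses a weight of the form
$(t(T-t))^{-3}\big(C_\lambda-\delta^2\psi-(\delta/r_0)^\lambda e^{\lambda\psi}\big)$
and a long series of pointwise bounds on its derivatives up to order four. The cost
indicated there is of order $\exp(C/T^3)$. Adapted weights are also the main tool in the
work of Enciso, Shao and Vergara \cite{ESV} on boundary control in convex domains.

In the present proof the potential never enters a Carleman computation, and it is never
differentiated. Apart from standard functional analysis and regularity theory, the only
result we quote is the Fursikov--Imanuvilov estimate for the heat operator \emph{without
potential}. The argument rests on three observations.
\begin{itemize}
\item A solution whose Rayleigh quotient is not too large has little mass in a thin
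boundary layer. This follows from a Hardy inequality, which we prove.
\item The classical Carleman weight is smallest near $\Gamma$. Hence cutting off the
layer produces an error no worse than a bounded potential.
\item Every solution has a suitably small Rayleigh quotient at a time where
$e^{-K/t^p}\|u(t)\|_{L^2(\Omega)}^2$ is maximal.
\end{itemize}

Several of the underlying ideas come from earlier work. Balancing the cost of observing
low frequencies against dissipation is the principle of Lebeau and Robbiano \cite{LR}.
Our choice of a maximum point, a familiar device in other contexts, replaces the
telescoping series of Miller \cite{Mil}. The monotonicity of the Rayleigh quotient is
the logarithmic convexity of Agmon and Nirenberg \cite{AN}. See Phung \cite{Ph} for its
use in observability, and Wang and Zhang \cite[Section 2]{WZ} for a related criterion in
terms of energy ratios. The power $2/3$ with which a bounded potential enters the cost
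is that of Fern\'andez-Cara and Zuazua \cite{FCZ}. Dicke, Seelmann and Veseli\'c
\cite{DSV} localise low-energy functions to the region where a confining potential is
moderate. Closest to our first observation is the work of Liu and Wu \cite{LW} on
boundary-degenerate operators with bounded potentials. They also discard a
frequency-dependent layer, and then prove an elliptic Carleman estimate tailored to the
degeneracy.

Section~\ref{sec:hardy} contains the Hardy inequality and the functional setting. In
Section~\ref{sec:carleman} we recall the classical Carleman estimate and state a
short-time observability estimate. From it we deduce \eqref{eq:obs} and
Theorem~\ref{thm:main} in Section~\ref{sec:obs}. The short-time estimate is proved in
Section~\ref{sec:proof}, and Section~\ref{sec:open} collects some further questions.
The Hardy inequality is proved in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
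\section{A Hardy--Poincar\'e inequality and well-posedness}\label{sec:hardy}

From now on $\mu\le1/4$, functions are real-valued, and $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ are the norm and the scalar product of $L^2(\Omega)$. We fix
$p>2$. Since $3p/2>p+1$, we can also fix $\gamma\in(1,2)$ with
\begin{equation}\label{eq:gamma}
\tfrac34\gamma p>p+1 .
\end{equation}
The letter $C$ denotes positive constants depending only on $\Omega$, $\omega$, $\mu$,
$p$ and $\gamma$.

\begin{proposition}\label{prop:hardy}
There are $\kappa\ge0$ and $C>0$ such that, for all $u\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:hardy}
\int_\Omega\Big(\frac{u^2}{\delta^\gamma}+\delta^{2-\gamma}|\nabla u|^2\Big)dx
\le C\,q(u),\qquad\text{where }\;
q(u):=\int_\Omega\Big(|\nabla u|^2-\mu\frac{u^2}{\delta^2}+\kappa u^2\Big)dx .
\end{equation}
\end{proposition}

Inequalities of this type go back to \cite{BM}, and this one also appears in
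\cite[Section 2]{BZ}. A direct proof is given in Appendix~\ref{app}.

By \eqref{eq:hardy}, the symmetric operator $-\Delta-\mu/\delta^2+\kappa$ is positive on
$C_c^\infty(\Omega)$. Let $B$ be its Friedrichs extension. The form domain $H_\mu$ of
$B$ is the completion of $C_c^\infty(\Omega)$ for the norm $q^{1/2}$. We still write $q$
for the closed form, so that \eqref{eq:hardy} holds on $H_\mu$ by density. The
self-adjoint operator $A:=B-\kappa$ does not depend on $\kappa$, and the solutions of
\eqref{eq:heat} and \eqref{eq:adj} are
\begin{equation}\label{eq:duhamel}
u(t)=e^{-tA}u_0+\int_0^te^{-(t-t')A}\big(f(t')\mathbf 1_\omega\big)\,dt',
\qquad v(t)=e^{-(T-t)A}v_T .
\end{equation}
These are the weak solutions in $C([0,T];L^2(\Omega))\cap L^2(0,T;H_\mu)$ considered in
\cite{BZ}, also when $\mu=1/4$.

It is convenient to reverse time and work with
\begin{equation}\label{eq:w}
w(t):=e^{-tB}v_T,\qquad v_T\in L^2(\Omega)\setminus\{0\}.
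\end{equation}
By the spectral theorem, $w(t)\ne0$ for all $t\geq 0$, the norm $\|w(t)\|$ is
non-increasing, and $w\in C^\infty((0,\infty);D(B))$. The operator $B$ acts as
$-\Delta-\mu/\delta^2+\kappa$ in the sense of distributions, and $\mu/\delta^2$ is
locally bounded. Interior elliptic regularity therefore gives
$w\in C^\infty((0,\infty);H^2_{\rm loc}(\Omega))$. We shall need no regularity up to
$\Gamma$.

\begin{lemma}\label{lem:freq}
The frequency $\Lambda(t):=q(w(t))/\|w(t)\|^2$ is non-increasing on $(0,\infty)$, and
$\frac{d}{dt}\log\|w(t)\|^2=-2\Lambda(t)$.
\end{lemma}

\begin{proof}
We have $q(w)=\langle Bw,w\rangle$, $\frac{d}{dt}\|w\|^2=-2q(w)$ and
$\frac{d}{dt}q(w)=-2\|Bw\|^2$. This gives the identity. It also gives
$\Lambda'=2\big(\langle Bw,w\rangle^2-\|Bw\|^2\|w\|^2\big)/\|w\|^4$, which is
non-positive by the Cauchy--Schwarz inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
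\section{Carleman estimate and short-time observability}\label{sec:carleman}

\subsection{The classical weight}

We quote the estimate of Fursikov and Imanuvilov \cite{FI}, with the dependence on the
length of the time interval given in \cite[Lemmas 1.2 and 1.3]{FCG}.

\begin{theorem}[Fursikov--Imanuvilov]\label{thm:FI}
There exist $\psi\in C^2(\overline\Omega)$, with
\begin{equation}\label{eq:psi}
\psi>0\ \text{ in }\Omega,\qquad \psi=0\ \text{ and }\ \nabla\psi\neq0\ \text{ on }\Gamma,
\end{equation}
and constants $\lambda,s_0,C_0>0$, all depending only on $\Omega$ and $\omega$, with the
following property. For $\ell>0$ and $s\ge s_0(\ell+\ell^2)$, set
\[
a(x):=e^{4\lambda\|\psi\|_\infty}-e^{\lambda(2\|\psi\|_\infty+\psi(x))},\qquad
\tau(t):=\frac{s}{t(\ell-t)},\qquad \rho(x,t):=e^{-2\tau(t)a(x)} .
\]
Then every $z\in C^2(\overline\Omega\times[0,\ell])$ vanishing on $\Gamma\times[0,\ell]$
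satisfies
\begin{equation}\label{eq:FI}
\int_0^\ell\!\!\int_\Omega\tau^3\rho\,z^2\,dx\,dt\le
C_0\int_0^\ell\!\!\int_\Omega\rho\,|z_t-\Delta z|^2\,dx\,dt
+C_0\int_0^\ell\!\!\int_\omega\tau^3\rho\,z^2\,dx\,dt .
\end{equation}
\end{theorem}

Compared with the usual statement, we have fixed $\lambda$, absorbed in $C_0$ the
factors depending only on $\lambda$ and $\psi$, and dropped the derivatives on the left.
The sign of $z_t$ is immaterial, by the symmetry $t\mapsto\ell-t$. By mollification in
$x$, \eqref{eq:FI} also holds for $z\in C^2([0,\ell];H^2(\Omega))$ supported in a fixed
compact subset of $\Omega$.

We use only three properties of the weight:
\begin{enumerate}
\item[(a)] $C^{-1}\delta\le\psi\le C\delta$ in $\Omega$, which follows from
\eqref{eq:psi};
\item[(b)] $C^{-1}\le a\le C$ in $\Omega$;
\item[(c)] for each $t$, the weight $\rho(\cdot,t)$ is an increasing function of $\psi$.
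\end{enumerate}

\subsection{Motivation for the choice of the cut-off}

Outside a boundary layer of width $h$ the potential is $O(h^{-2})$. The estimate
\eqref{eq:FI} absorbs such a potential when $\tau^3\gtrsim h^{-4}$. On a time interval of
length $\ell$ the smallest admissible $\tau$ is of order $1/\ell$, which suggests taking
$h=\ell^{3/4}$. On the other hand, by \eqref{eq:hardy} the layer holds only a small
fraction of the mass if the frequency is small compared with
$h^{-\gamma}=\ell^{-3\gamma/4}$. This leads to the following statement.

\begin{theorem}\label{thm:short}
There exist $c,K>0$, depending only on $\Omega,\omega,\mu,\gamma$, with the following
property. If $w$ is given by \eqref{eq:w}, $t_0>0$, $0<\ell\le1$ and
$\Lambda(t_0)\le c\,\ell^{-3\gamma/4}$, then
\begin{equation}\label{eq:short}
\|w(t_0)\|^2\le e^{K/\ell}\int_{t_0}^{t_0+\ell}\!\!\int_\omega w^2\,dx\,dt .
\end{equation}
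\end{theorem}

We postpone the proof to Section~\ref{sec:proof}, and first show how the main result
follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the observability inequality and of Theorem \ref{thm:main}}
\label{sec:obs}

\begin{proof}[Proof of \eqref{eq:obs}]
We may assume $v_T\neq0$. Let $w$ be as in \eqref{eq:w}, and let $c,K$ be the constants
of Theorem~\ref{thm:short}. By \eqref{eq:gamma} there is $t_*\in(0,1]$, independent of
$T$ and $v_T$, such that
\begin{equation}\label{eq:tstar}
\frac{Kp}{2}\,t^{-p-1}\le c\,t^{-3\gamma p/4}\qquad\text{for }0<t\le t_* .
\end{equation}
Put $S:=\min\{t_*,T/2\}$ and
\[
F(t):=e^{-K/t^p}\,\|w(t)\|^2,\qquad 0<t\le S .
\]
The function $F$ is smooth and positive, and it tends to $0$ as $t\to0^+$. It therefore
attains its maximum at some $t_0\in(0,S]$. Whether $t_0<S$ or $t_0=S$, Lemma~\ref{lem:freq}
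gives
\[
0\le(\log F)'(t_0)=Kp\,t_0^{-p-1}-2\Lambda(t_0).
\]
By \eqref{eq:tstar}, the hypothesis of Theorem~\ref{thm:short} holds with
$\ell:=t_0^{\,p}\le1$. Since $t_0+\ell\le2t_0\le T$, the conclusion \eqref{eq:short}
yields
\[
F(S)\le F(t_0)=e^{-K/\ell}\|w(t_0)\|^2\le\int_0^T\!\!\int_\omega w^2\,dx\,dt .
\]
Finally, $v(T-t)=e^{\kappa t}w(t)$ and $\|w(T)\|\le\|w(S)\|$, so that
\[
\|v(0)\|^2\le e^{2\kappa T+K/S^p}F(S)
\le e^{2\kappa T+K/S^p}\int_0^T\!\!\int_\omega v^2\,dx\,dt .
\]
This is \eqref{eq:obs}, because $S^{-p}\le t_*^{-p}+2^pT^{-p}$ and $T+T^{-p}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the subspace of $L^2(\omega\times(0,T))$ formed by the restrictions of the
solutions of \eqref{eq:adj}. By \eqref{eq:obs}, the linear functional
$v|_{\omega\times(0,T)}\mapsto-\langle u_0,v(0)\rangle$ is well defined on it, with norm
at most $e^{C(T+T^{-p})}\|u_0\|$. By the Hahn--Banach and Riesz theorems, it is
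represented by some $f\in L^2(\omega\times(0,T))$ satisfying the same bound. With this
control, \eqref{eq:duhamel} gives
\[
\langle u(T),v_T\rangle=\langle u_0,v(0)\rangle+\int_0^T\!\!\int_\omega fv\,dx\,dt=0
\]
for every $v_T\in L^2(\Omega)$. Hence $u(T)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the short-time estimate}\label{sec:proof}

We now prove Theorem~\ref{thm:short}. We translate time so that $t_0$ becomes $0$; then
$w\in C^\infty([0,\ell];H^2_{\rm loc}(\Omega))$. Set $h:=\ell^{3/4}\le1$. By the
hypothesis and Lemma~\ref{lem:freq},
\begin{equation}\label{eq:low}
q(w(t))\le c\,h^{-\gamma}\|w(t)\|^2\qquad\text{for }0\le t\le\ell ,
\end{equation}
where $c\in(0,1]$ is to be chosen.

\subsubsection*{Step 1. Most of the mass lies outside the layer}
Property (a), \eqref{eq:hardy} and \eqref{eq:low} give, at each time $t\in[0,\ell]$,
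\[
\int_{\{\psi<2h\}}w^2\,dx+h^2\int_{\{\psi>h\}}|\nabla w|^2\,dx
\le Ch^\gamma\int_\Omega\Big(\frac{w^2}{\delta^\gamma}+\delta^{2-\gamma}|\nabla w|^2\Big)dx
\le C_1c\,\|w\|^2,
\]
with $C_1$ independent of $c$. We fix $c:=\min\{1,1/(2C_1)\}$. Then the set
$\{\psi<2h\}$ carries at most half of the mass, and therefore
\begin{equation}\label{eq:layer}
\int_{\{\psi<2h\}}w^2\,dx+h^2\int_{\{\psi>h\}}|\nabla w|^2\,dx
\le\frac12\|w\|^2\le\int_{\{\psi\ge2h\}}w^2\,dx .
\end{equation}

\subsubsection*{Step 2. The cut-off acts as a bounded potential}
Fix $\chi\in C^\infty(\RR;[0,1])$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
$[2,\infty)$. Define
\[
\chi_h:=\chi(\psi/h)\in C^2_c(\Omega),\qquad z:=\chi_hw .
\]
Then $z$ is admissible in \eqref{eq:FI}, and
\[
z_t-\Delta z=\Big(\frac{\mu}{\delta^2}-\kappa\Big)z-g,\qquad
g:=2\nabla\chi_h\cdot\nabla w+w\,\Delta\chi_h .
\]
On the support of $z$ we have $\psi\ge h$, so that $|\mu/\delta^2-\kappa|\le Ch^{-2}$
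there, by (a). The function $g$ vanishes outside $L:=\{h<\psi<2h\}$, and
$g^2\le Ch^{-4}(w^2+h^2|\nabla w|^2)$. Since $z=w$ on $\{\psi\ge2h\}$,
inequality \eqref{eq:layer} gives
\[
\int_Lg^2\,dx\le Ch^{-4}\int_{\{\psi\ge2h\}}z^2\,dx .
\]
By (c), every value of $\rho(\cdot,t)$ on $L$ is at most every value of $\rho(\cdot,t)$
on $\{\psi\ge2h\}$. We may thus insert the weight $\rho$ on both sides of the last
inequality, without changing the constant. Since $h^{-4}=\ell^{-3}$, we conclude that
\begin{equation}\label{eq:key}
\int_\Omega\rho\,|z_t-\Delta z|^2\,dx\le C_2\,\ell^{-3}\int_\Omega\rho\,z^2\,dx
\qquad\text{for }0<t<\ell ,
\end{equation}
where $C_2$ does not depend on the parameter $s$ in the weight.

\subsubsection*{Step 3. Absorption}
Fix $M\ge\max\{1,2s_0\}$ such that $(4M)^3\ge2C_0C_2$, and take $s:=M\ell$. Then
$s\ge s_0(\ell+\ell^2)$, because $\ell\le1$. Moreover $\tau\ge4M/\ell$, so that
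$C_0C_2\ell^{-3}\le\tau^3/2$. Inserting \eqref{eq:key} in \eqref{eq:FI}, we obtain
\begin{equation}\label{eq:absorbed}
\int_0^\ell\!\!\int_\Omega\tau^3\rho\,z^2\,dx\,dt
\le2C_0\int_0^\ell\!\!\int_\omega\tau^3\rho\,z^2\,dx\,dt
\le C\int_0^\ell\!\!\int_\omega w^2\,dx\,dt .
\end{equation}
Here we used that $|z|\le|w|$ and that, by (b),
$\tau^3\rho\le\sup_{r>0}r^3e^{-2r/C}<\infty$.

\subsubsection*{Step 4. Conclusion}
For $\ell/4\le t\le3\ell/4$ we have $1\le\tau\le6M/\ell$, and hence
$\tau^3\rho\ge e^{-C/\ell}$ by (b). Furthermore, \eqref{eq:layer}, Lemma~\ref{lem:freq}
and \eqref{eq:low} give
\[
\|z(t)\|^2\ge\frac12\|w(t)\|^2\ge\frac12\,e^{-2\ell h^{-\gamma}}\|w(0)\|^2
\ge\frac12\,e^{-2/\ell}\|w(0)\|^2,
\]
since $\ell h^{-\gamma}=\ell^{1-3\gamma/4}\le\ell^{-1}$. The left-hand side of
\eqref{eq:absorbed} is therefore at least $\frac{\ell}{4}e^{-(C+2)/\ell}\|w(0)\|^2$.
As $\ell\le 1$, this proves \eqref{eq:short} for $K$ large enough. \qed

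%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems and perspectives}\label{sec:open}

We end with an extension, and with two questions that the method leaves open.

\begin{itemize}
\item \emph{Rough potentials.} The potential was used only through \eqref{eq:hardy} and
through the bound $|\mu/\delta^2|\le C\delta^{-2}$. Consequently, Theorem~\ref{thm:main}
holds with the same proof when $\mu/\delta^2$ is replaced by any measurable $V(x)$ such
that
\[
-\frac{m}{\delta^2}\le V\le\frac1{4\delta^2}+m\qquad\text{for some }m\ge0 .
\]
It suffices to replace $\kappa$ by $\kappa+m$.

\item \emph{Cost of fast controls.} The condition $p>2$ comes from \eqref{eq:gamma},
that is, from treating the truncated potential as an arbitrary bounded one. We do not
reach the order $\exp(C/T)$ of the classical heat equation, a question raised in
\cite[Section 7]{BZ}.

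\item \emph{Time-dependent terms.} Lemma~\ref{lem:freq} uses that the generator is
self-adjoint and independent of time. Unlike \cite{BZ}, we obtain no Carleman estimate
for the singular operator itself. It would be interesting to adapt the argument to
equations with drift terms or time-dependent coefficients.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Proposition \ref{prop:hardy}}\label{app}

We follow the standard vector field method; see for instance \cite{BFT}. Since $\Gamma$
is of class $C^2$, there is $r>0$ such that $\delta$ is $C^2$ on
$\{x\in\overline\Omega:\delta(x)\le3r\}$ \cite[Lemma 14.16]{GT}. On this set
$|\nabla\delta|=1$ and $\Delta\delta$ is bounded. Choose $\zeta\in C^\infty(\RR)$ equal
to $1$ on $(-\infty,r]$ and to $0$ on $[2r,\infty)$, and define
\[
X:=\zeta(\delta)\,b(\delta)\,\nabla\delta\in C^1(\Omega;\RR^N),\qquad
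b(y):=\frac1{2y}-y^{1-\gamma}.
\]
Note that $|X|\le C/\delta$. Where $\delta<r$,
\[
\operatorname{div}X+|X|^2=b'(\delta)+b(\delta)^2+b(\delta)\Delta\delta
=-\frac1{4\delta^2}-\frac{2-\gamma}{\delta^\gamma}+\delta^{2-2\gamma}+O(\delta^{-1}).
\]
Because $1<\gamma<2$, the last two terms are $o(\delta^{-\gamma})$ as $\delta\to0$. Away
from $\Gamma$ all the terms are bounded. Hence there is $\kappa\ge0$ such that
\[
\operatorname{div}X+|X|^2\le-\frac1{4\delta^2}-\frac{2-\gamma}{2\,\delta^\gamma}+\kappa
\qquad\text{in }\Omega .
\]
For $u\in C_c^\infty(\Omega)$, we expand the square, integrate by parts and use
$\mu\le1/4$ to get
\[
\int_\Omega|\nabla u-uX|^2\,dx
=\int_\Omega\Big(|\nabla u|^2+\big(\operatorname{div}X+|X|^2\big)u^2\Big)dx
\le q(u)-\frac{2-\gamma}{2}\int_\Omega\frac{u^2}{\delta^\gamma}\,dx .
\]
Thus $\int_\Omega|\nabla u-uX|^2dx$ and $\int_\Omega\delta^{-\gamma}u^2dx$ are both
bounded by $Cq(u)$. Finally, since $\delta$ is bounded and $|X|\le C/\delta$,
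\[
\delta^{2-\gamma}|\nabla u|^2\le C\,|\nabla u-uX|^2+C\,\delta^{-\gamma}u^2 ,
\]
and \eqref{eq:hardy} follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
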